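\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1.1in]{geometry}

\newtheorem*{theorem}{Theorem}
\newtheorem{claim}{Claim}
\theoremstyle{definition}
\newtheorem{question}{Question}

\title{Three strategies for sums of three-player games}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Propp sorted three-player impartial games into four types, according to
who (if anyone) can force a win unaided, and determined the types that a
disjunctive sum can have, given the types of its summands.  We give a
short proof of his addition table.  One strategy, which needs no division
into cases, accounts for fifteen of the eighteen impossible combinations.
Two brief supplements to it account for the other three.  In particular we
obtain an explicit way, which Propp asked for, to defeat the second player
in a sum of two second-player wins.
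\end{abstract}

\section{Introduction}

Here is a puzzle for two partners.  Natalie, Oliver and Percival take
turns, in that order, at an impartial game, and whoever moves last wins.
There are two games, $G$ and $H$, in each of which Oliver can force a win.
The two games are now laid side by side, and a turn consists of a move in
either one of them.  How should Natalie and Percival play so as to stop
Oliver?

Propp \cite{Propp} proved that they can always stop him.  This is the last
step in the proof of his addition table, which says who can have a winning
strategy in $G+H$ once we know who has one in $G$ and who has one in $H$.
The table allows twenty-two combinations and forbids eighteen.  Propp rules
out the eighteen one at a time, in seven claims containing five infinite
descents.  The claim about Oliver rests on five of the others.  He asks for
a strategy that would solve the puzzle, and more generally for strategic
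explanations of the whole table.

Other theories of three-player games start from different rules.  Li
\cite{Li} and Straffin \cite{Str} prescribe what a player prefers when he
cannot win.  Spindler \cite{Spi} declares the player who cannot move to be
the only loser, and finds a different addition table.  I know of no proof
of Propp's table in the literature besides his own.

Our proof consists in telling the two partners what to do.  Their basic
strategy is adapted from the familiar two-player argument that a
previous-player win can be neutralized by answering every move made in it
\cite{BCG,Con}.  It takes one paragraph, and it does all the work of
Propp's first five claims.  Two kinds of sum escape it.  In each of them
the partners can either bring about a position where the basic strategy
applies or return to a sum of the same kind, and play cannot go on forever.
Nothing from \cite{Propp} is assumed; the debts to that paper are set out
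at the end of Section~\ref{s:beating}.

\section{Notation and Preliminaries}

A {\bf game} is identified with the set of its {\bf options}, the games
that can be reached from it in one move.  Infinite sequences of moves are
not allowed.  The {\bf sum} $G+H$ has the options $G'+H$ and $G+H'$, where
$G'$ and $H'$ run over the options of $G$ and $H$.

In any position we call the person about to move {\bf player 1}, the next
one {\bf player 2}, and the remaining one {\bf player 3}.  Thus player 3 is
regarded as having just moved, and he is the winner if there are no
options.  The {\bf type} $t(G)$ is $1$, $2$ or $0$ if player 1, 2 or 3,
respectively, can force a win in $G$.  It is $\infty$ if nobody can.
(These are Propp's classes $\mathcal N$, $\mathcal O$, $\mathcal P$ and
$\mathcal Q$.)  By considering the first move we see that
\begin{itemize}
\item $t(G)=1$ if and only if some option has type $0$;
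\item $t(G)=2$ if and only if there are options and all have type $1$;
\item $t(G)=0$ if and only if all options have type $2$.
\end{itemize}
In particular, a game of finite type $b$ can be brought to type $0$ in
exactly $b$ moves.

Single out one player as the {\bf victim}, and call the other two the
{\bf partners}.  They are engaged in a two-sided game of perfect
information that always ends, so one side has a winning strategy.  Hence
either the victim can force a win, or he {\bf can be beaten}: the partners
have a joint strategy ensuring that one of them wins.

\section{Some Small Games}
\label{s:small}

The games in this section are needed only as examples.

Let $C_0$ be the game with no options and let $C_{n+1}=\{C_n\}$.  The game
$C_n$ lasts exactly $n$ moves, so its type is $n \bmod 3$, and
$C_m+C_n=C_{m+n}$.

Let $T=\{C_0,C_1\}$ be the Nim-heap of size two, which has type $1$.  The
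options of $T+C_1$ have types $1,1,2$, so $t(T+C_1)=\infty$.  In the same
way
\[
U=\{T,C_2\} \qquad\text{and}\qquad V=\{C_1,C_2\}
\]
have type $\infty$.  Both $T+C_2$ and $T+C_3$ have type $1$, since $C_3$ is
an option of each.  Finally put $T_0=T$ and $T_{i+1}=\{T_i\}$, so that
$T_1,T_2,T_3$ have types $2,0,1$.

We will also want to know that
\begin{equation}
\label{e:inf}
t(T+T+X)=\infty \ \text{ for all $X$,}\qquad
t(T_i+T_j)=\infty \ \text{ for all $i,j\ge1$.}
\end{equation}
To show that a game has type $\infty$, it is enough to check that it has an
option of type $\infty$ and none of type $0$.  Note that $T+X$ never has
type $0$: its options $X$ and $C_1+X$ cannot both have type $2$, since the
first is an option of the second.

So $T+T+X$ has no option of type $0$.  It has one of type $\infty$, namely
$T+C_1$ if $X=C_0$, and otherwise any $T+T+X'$, by induction.  Next,
$T+T_1$ has type $\infty$, for its options are $T+T$ (type $\infty$), $T_1$
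(type $2$), and $C_1+T_1$ (not of type $0$, because of its option $C_1+T$).
The second half of \eqref{e:inf} now follows by induction on $i+j$.  Each
option of $T_i+T_j$ has type $\infty$ or has $T$ as a summand, and at least
one has type $\infty$; when $i=j=1$ that option is $T+T_1$.

\section{The Addition Table}

\begin{theorem}[Propp]
Given the types of $G$ and $H$, the possible types of $G+H$ are exactly
those listed in Table~\ref{t:add}.
\end{theorem}

\begin{table}[htb]
\[
\begin{array}{c|llll}
+      & 0        & 1          & 2          & \infty     \\ \hline
0      & 0,\infty & 1,\infty   & 2,\infty   & \infty     \\
1      & 1,\infty & 1,2,\infty & 0,1,\infty & 1,\infty   \\
2      & 2,\infty & 0,1,\infty & 1,\infty   & 1,2,\infty \\
\infty & \infty   & 1,\infty   & 1,2,\infty & 2,\infty
\end{array}
\]
\caption{The possible types of a sum.}
\label{t:add}
\end{table}

Let us first check that everything listed occurs.  The games $T_2$, $T_3$,
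$T_1$, $T+T$ represent the four types, and by \eqref{e:inf} the sum of any
two of them, equal or not, has type $\infty$.  The sums $C_a+C_b$ supply
the entries that agree with addition modulo $3$.  Up to symmetry six
entries remain, and Table~\ref{t:ex} supplies these.  In its first four
rows $C_3$ is an option of the sum.  In its last two rows $C_3$ is an
option of every option of the sum.

\begin{table}[htb]
\[
\begin{array}{ll|ccc}
G     & H   & t(G)   & t(H)   & t(G+H) \\ \hline
T+C_2 & C_1 & 1      & 1      & 1 \\
T     & C_2 & 1      & 2      & 1 \\
T+C_1 & C_1 & \infty & 1      & 1 \\
T+C_1 & C_2 & \infty & 2      & 1 \\
U     & C_2 & \infty & 2      & 2 \\
V     & V   & \infty & \infty & 2
\end{array}
\]
\caption{Six more sums, taken from \cite{Propp}.}
\label{t:ex}
\end{table}

The substance of the theorem is that nothing else occurs.

\section{Beating One Player}
\label{s:beating}

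We begin with the basic strategy.

\begin{claim}
\label{c:basic}
Let $0\le b<c\le3$ and let $t(H)=b$.  If player $c-b$ can be beaten in $G$,
then player $c$ can be beaten in $G+H$.
\end{claim}

\begin{proof}
The first $b$ moves belong to the partners, who use them to bring $H$ to
type $0$.  The victim is now player $c-b$.  The partners proceed to follow
their strategy for beating him in $G$, with one exception: whenever he
moves in $H$, necessarily to type $2$, they spend their two moves restoring
$H$ to type $0$.  Such an interruption lasts three moves, so it does not
disturb the order of play in $G$.  A moment therefore comes when $G$ is
finished, one of the partners is player 3, and what is left of $H$ has type
$0$.  That partner can force a win.
\end{proof}

In other words, if player $c$ can force a win in a sum and one summand has
type $b<c$, then the other summand has type $(c-b)\bmod 3$.  Taking
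$c=3,2,1$ leaves only the following possibilities.
\[
\begin{array}{c|l}
\text{type of the sum} & \text{types of the summands, in either order}\\ \hline
0 & (0,0),\ (1,2),\ \text{or } (\infty,\infty)\\
2 & (0,2),\ (1,1),\ \text{or both in } \{2,\infty\}\\
1 & (0,1),\ \text{or both in } \{1,2,\infty\}
\end{array}
\]
This is Table~\ref{t:add} with just three extra entries: summands of types
$(\infty,\infty)$ with a sum of type $0$ or $1$, and summands of types
$(2,2)$ with a sum of type $2$.

Call a position $X+Y$ {\bf matched} if the types of $X$ and $Y$ are as in
the first row.  If the victim ever moves to an unmatched position,
Claim~\ref{c:basic} with $c=3$ shows the partners how to beat him.  So in
removing the three extra entries we may assume that \emph{the victim must
always move to a matched position}.

\begin{claim}
\label{c:queer}
If $t(G)=t(H)=\infty$, then each of players $1$ and $3$ can be beaten in
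$G+H$.
\end{claim}

\begin{proof}
If the victim is player 1, his move leaves one summand of type $\infty$, so
it must leave both of type $\infty$.  He is then player 3.

Suppose he is player 3.  A game of type $\infty$ has no option of type $0$,
and not all its options have type $2$; so it has an option of type $1$ or
$\infty$.  If either summand has an option of type $1$, the partners move
to it and apply Claim~\ref{c:basic} with $b=1$, $c=2$.  Otherwise they move
once in each summand, keeping both types equal to $\infty$, and the victim
is player 1 again.  Play cannot end while the types are $(\infty,\infty)$,
and it cannot go round this cycle forever.
\end{proof}

We come to the opening puzzle.  Call a game {\bf stiff} if it has type $1$
and has no option of type $2$.  A victim who must move in a sum of two
stiff games is beaten, because he cannot reach a matched position.

\begin{claim}
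\label{c:oliver}
If $t(G)=t(H)=2$, then player $2$ can be beaten in $G+H$.
\end{claim}

\begin{proof}
Exchanging the names of the summands if necessary, we may assume that if a
stiff game can be reached from $G$ in exactly two moves, then the same is
true of $H$.

Natalie makes any move in $G$, leaving types $(1,2)$.  A reply in $H$ would
leave the unmatched types $(1,1)$, so Oliver must reply in $G$, leaving
$A+H$ with $t(A)=1$.  If $A$ is stiff, Percival and Natalie use their two
moves to make $H$ stiff as well, and Oliver is beaten.  If not, Percival
moves $A$ to type $2$.  The types are again $(2,2)$ with Natalie to move,
and the partners start afresh.  This cannot happen forever.
\end{proof}

The theorem is proved.  Notice that Claim~\ref{c:oliver} uses only
Claim~\ref{c:basic}, and that the partners never have to analyze a sum: it
is enough for them to have solved $G$ and $H$ separately.

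Natalie's care in choosing a summand is necessary.  Both $C_2$ and $T_1$
have type $2$, but only $T_1$ leads in two moves to a stiff game (namely
$C_1$), so the strategy tells her to open $C_2+T_1$ in $C_2$.  If she moves
to $C_2+T$ instead, Oliver moves to $C_3$ and wins.

Several ingredients have antecedents.  The statement of
Claim~\ref{c:basic} amounts to the six upper-left entries of Propp's
``subtraction table''.  He suggests, without carrying it out, proving those
six by a joint induction and then treating the three leftover cases.
Spindler's Next Generation theorem \cite{Spi}, proved by induction, is a
counterpart of the case $b=0$ under his own winning convention.  The two
alternatives in the proof of Claim~\ref{c:queer} are those of Propp's
Claim~6, played forwards.  His descent for Claim~\ref{c:oliver}, which
combines two hypothetical winning lines for Oliver, also passes through a
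sum of two games of type $1$.  What is added here is the single strategy
that replaces the joint inductions, and the test by stiff games, which
selects Natalie's opening and leaves only one line of play to follow.

\section{An Open Question}

With $n$ players, the proof of Claim~\ref{c:basic} works for all
$0\le b<c\le n$, each interruption now lasting $n$ moves.  (Propp remarked
that this part of the theory generalizes.)  It gives no information about
player $c$ when neither summand has a type smaller than $c$.

\begin{question}
For $n>3$, which further combinations of types are impossible?  Can each of
them be ruled out, as in Claims~\ref{c:queer} and~\ref{c:oliver}, by a
strategy that looks only at the types of nearby positions in the summands
until Claim~\ref{c:basic} applies?
\end{question}

\end{document}
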